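\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathbf 1}
\newcommand{\bq}{\bar q}
\newcommand{\bL}{\bar L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\centerline{\large\bf The Exact Dimension Threshold for Gaussian Approximation}
\centerline{\large\bf of Panel Functional Time Series}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how many panels a stationary functional time series may have if the supremum of its normalized sum is to admit a Gaussian approximation. The curves have $q>2$ moments, smoothness $s>1/q$ in the mean, and physical dependence measures of order $k^{-\beta}$. We give an explicit sequence $r_n^*$ such that the approximation holds uniformly over this class if and only if the number of panels is $o(r_n^*)$. For sufficiently weak dependence $r_n^*=n^{q/2-1}$, with no logarithmic factor. For stronger dependence both the power of $n$ and a power of $\log n$ depend on $q$, $\beta$ and $s$. The block multiplier bootstrap is consistent in the same range. Vector time series are a special case.
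\end{abstract}

\section{Introduction}\label{sec1}

Curves $X_{i,j}$ are often recorded at times $i=1,\dots,n$ in a large number of panels $j=1,\dots,r$. Simultaneous inference for their mean functions rests on a Gaussian approximation for $\max_j\sup_u|n^{-1/2}\sum_iX_{i,j}(u)|$. Zhou and Dette (2020) proved such an approximation for twice continuously differentiable curves with $q\ge4$ moments and dependence measures $O(k^{-\beta})$, $\beta>3$. They require $r\asymp n^{\theta_1}$ with
\begin{equation}\label{zd}
\theta_1<\frac{q-2}{2[1+\beta/\{(q-1)(\beta-2)\}]}.
\end{equation}
Their bootstrap theorem needs $q>4$, additional smoothness and, for the best block size, $\theta_1<q^2/\{6(q+1)\}$.

More is known for vectors. For $q\ge4$ and $\beta>3/2-1/q$, Zhang and Wu (2017) showed that $r(\log r)^{3q/2}=o(n^{q/2-1})$ is sufficient and that this is optimal up to logarithms; see also Kock and Preinerstorfer (2024). For $1<\beta<3/2-1/q$ their sufficient conditions include $r(\log r)^{q/2}=o(n^{(\beta-1)q})$, and they give no matching lower bound. (Their assumption concerns tail sums of the dependence measures and is somewhat weaker than ours.) Chang et al.\ (2024) obtained rates under sub-exponential tails, and Jirak et al.\ (2026) obtained the optimal rate when moments of order $\log(nr)$ are controlled. For independent vectors, Chernozhukov et al.\ (2026) gave nearly sharp rates in terms of a moment of the largest coordinate. The closest exact result we know is due to Su and Zhao (2026), who found the threshold $n^{q/2-1}$ for self-normalized sums of i.i.d.\ vectors with $q\ge3$ moments.

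The goal of this paper is a necessary and sufficient condition on $r$ for dependent functional data. In the setting of Zhou and Dette (2020) the answer is $r=o(n^{q/2-1})$. For $q=4$ this is $r=o(n)$, whereas \eqref{zd} never reaches $n^{3/4}$. Under stronger dependence the threshold changes. For vectors with $1<\beta<3/2-1/q$ it is $n^{(\beta-1)q}(\log n)^{q/(2\beta)}$.

Two ideas account for the exact logarithms. First, a rare event that is generated by many innovations of small influence costs an extra factor $\sqrt{\log n}$. Second, a large deviation in one panel matters little unless that panel is close to the maximum, and a causal process cannot identify such panels until shortly before time $n$. Section \ref{sec2} introduces the model and two moment inequalities. Section \ref{sec3} contains the main results and Section \ref{sec4} two applications. All proofs are in the Appendix.

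\section{Physical representation and moment inequalities}\label{sec2}

Let $\{\eta_i\}_{i\in\mathbb Z}$ be i.i.d.\ and $\FF_i=(\dots,\eta_{i-1},\eta_i)$. Following Wu (2005) and Zhou and Dette (2020), we consider
$$X_{i,j}(u)=H_j(u,\FF_i),\qquad \delta_{H_j}(k,q)=\sup_{u\in[0,1]}\|H_j(u,\FF_k)-H_j(u,\FF_k^*)\|_q ,$$
where $\FF_k^*$ has $\eta_0$ replaced by an independent copy. Put $S_{n,j}=n^{-1/2}\sum_{i=1}^nX_{i,j}$, $S_n=(S_{n,j})_{j\le r}$ and $|f|_\infty=\sup_u|f(u)|$.

For an interval $I\subset[0,1]$, let $P_I$ denote polynomial interpolation at $\lceil s\rceil+1$ equally spaced points of $I$, including the endpoints. We measure the smoothness of a process $Y$ by
$$[Y]_s=\sup_I\sup_{u\in I}|I|^{-s}\|Y(u)-P_IY(u)\|_q .$$
By Taylor's formula, $[Y]_2\le C\sup_u\|Y''(u)\|_q$. For $s\le1$, $[Y]_s$ is finite if $Y$ is $s$-H\"older continuous in $L^q$.

\begin{definition}
Let $q>2$, $\beta>1$ and $1/q<s\le\infty$. The class $\mathcal C_{n,r}(K)$ consists of all centered processes of the above form with continuous paths such that, for all $j\le r$, $k\ge0$ and $u\in[0,1]$,
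\begin{itemize}
\item[(A1)] $\|X_{0,j}(u)\|_q+[X_{0,j}]_s\le K$,
\item[(A2)] $\delta_{H_j}(k,q)\le K(k+1)^{-\beta}$,
\item[(A3)] $\E S_{n,j}^2(u)\ge1/K$.
\end{itemize}
The value $s=\infty$ stands for vector time series: the curves are constant, $[\cdot]_s=0$ and $1/s=0$.
\end{definition}

The dependence between panels is arbitrary. Throughout,
$$\bq=q-\frac1s,\qquad a=\frac q2-1,\qquad b=\Big(\beta-\frac12\Big)\bq-\frac q2,\qquad \ell=\log n .$$
Constants $c,C>0$ depend only on fixed parameters and may change from line to line.

\begin{proposition}\label{p1}
Let $Y$ have continuous paths, $\sup_u\|Y(u)\|_q\le A$ and $[Y]_s\le B$, where $A\le B$. Then $\E|Y|_\infty^q\le CA^{\bq}B^{1/s}$. Moreover, for $N\in\mathbb N$,
$$\big\|\,|Y|_\infty-\max\nolimits_{0\le k\le N^2}|Y(k/N^2)|\,\big\|_q\le CBN^{-c}.$$
\end{proposition}

Let $\GG_{i,L}=\sigma(\eta_k:i-L+1<k\le i)$. Suppressing the index $j$, put
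$$X_i^L=\E[X_i\mid\GG_{i,L}],\qquad R_i^L=X_i-X_i^L,\qquad D_i^L=X_i^{2L}-X_i^L ,$$
so that $X_i^1=0$. The next result shows that the contribution of the remote past is smaller on rare events.

\begin{proposition}\label{p2}
Under (A1) and (A2), $\|R_i^L(u)\|_q\le CL^{1/2-\beta}$ and $\E|R_i^L|_\infty^q\le CL^{-q/2-b}$. The same bounds hold for $D_i^L$. If $\Lambda\ge1$ and $\p(E\mid\GG_{i,L})\le e^{-\Lambda}$ a.s., then
$$\E\big[|R_i^L|_\infty^q\I_E\big]\le CL^{-q/2-b}\big(\Lambda^{-1/2}+L^{1/q-1/2}\big)^{\bq}.$$
\end{proposition}

\section{Main results}\label{sec3}

\subsection{Gaussian approximation}

Let $S_n^N$ be the centered Gaussian process with the full covariance of $S_n$, across panels and arguments. For $b>0$ it has a continuous version; see the Appendix. Write $M(f)=\max_j|f_j|_\infty$ and
$$\Delta_n(r)=\sup_{\mathcal C_{n,r}(K)}\ \sup_{x\in\mathbb R}\big|\p[M(S_n)\le x]-\p[M(S_n^N)\le x]\big| .$$
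For $b>0$ define
\begin{equation}\label{rstar}
r_n^*=\begin{cases}
n^{a}, & b>a,\\
n^{a}\min\{1,(\log n)^{\bq/2-1}\}, & b=a,\\
n^{b}(\log n)^{(2q-1/s)/(4\beta)}, & 0<b<a.
\end{cases}
\end{equation}

\begin{theorem}\label{t1}
Let $q>2$, $\beta>1$, $1/q<s\le\infty$, and let $r=r_n$ be any sequence of positive integers. There is a constant $K_0=K_0(q,\beta,s)$ such that the following holds.
\begin{itemize}
\item[(i)] If $b>0$ and $r=o(r_n^*)$, then $\Delta_n(r)\to0$.
\item[(ii)] If $b>0$, $K\ge K_0$ and $r\ne o(r_n^*)$, then $\limsup_n\Delta_n(r)>0$.
\item[(iii)] If $b<0$ and $K\ge K_0$, the approximation fails already for one panel: for every large $n$ there is a process in $\mathcal C_{n,1}(K)$ whose approximation error is at least $c>0$.
\end{itemize}
\end{theorem}

The conditions of Zhou and Dette (2020), with constants uniform in $j$, imply (A1)--(A3) with $s=2$. For $s=2$ we have $b>0$ if and only if $\beta>1+1/(4q-2)$, and $r_n^*=n^{q/2-1}$ as soon as $\beta>1/2+(q-1)/(q-1/2)$, a number below $3/2$. For $s=\infty$ the theorem covers all $\beta>1$, and $r_n^*=n^{q/2-1}$ exactly when $\beta\ge3/2-1/q$. The theorem does not treat the single value $b=0$, at which the power of $n$ vanishes.

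\subsection{The multiplier bootstrap}

Let $m$ be a block size, $n'=n-m+1$, and let $N_i$ be i.i.d.\ standard normal variables independent of the data. We consider the bootstrap of Zhou and Dette (2020), with $m$ observations in each block:
$$\Phi=\frac1{\sqrt{mn'}}\sum_{i=1}^{n'}N_i\sum_{k=i}^{i+m-1}\big(X_k-S_n/\sqrt n\big).$$

\begin{theorem}\label{t2}
Let $b>0$, $r=o(r_n^*)$ and $n^\phi\le m\le n^{1-\phi}$ for some $\phi>0$. For every sequence of processes in $\mathcal C_{n,r}(K)$,
$$\sup_x\big|\p[M(\Phi)\le x\mid X_1,\dots,X_n]-\p[M(S_n^N)\le x]\big|\to0\quad\text{in probability}.$$
\end{theorem}

Thus the bootstrap needs no further moments or smoothness, and the admissible dimension does not depend on the block size.

\section{Some statistical applications}\label{sec4}

Suppose that we observe $g_j+X_{i,j}$ with unknown mean functions $g_j$, and let $\hat g_j$ be the sample means. The process $\Phi$ is unaffected by the $g_j$. Let $\hat c$ be the conditional $(1-\alpha)$-quantile of $M(\Phi)$.

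\begin{corollary}
Under the assumptions of Theorem \ref{t2},
$$\p\big[\,|\hat g_j(u)-g_j(u)|\le\hat c/\sqrt n\ \text{ for all }j\le r,\ u\in[0,1]\big]\to1-\alpha .$$
\end{corollary}

This follows from Theorems \ref{t1} and \ref{t2}, because $M(S_n^N)$ has a continuous distribution (Lemma \ref{haz}). To test whether the $g_j$ are parallel, apply the corollary to the $r(r-1)/2$ differences of curves, each with its integral subtracted. These satisfy (A1) and (A2) with a larger constant. If they satisfy (A3), the test has asymptotic level $\alpha$ for $r^2=o(r_n^*)$. Bands and tests with estimated variance weights are not considered here.

\appendix
\section{Proofs of the results in Section \ref{sec2}}

\begin{proof}[\bf Proof of Proposition \ref{p1}]
Let $s<\infty$, the other case being trivial. Let $P_NY$ be the piecewise interpolant on $N$ equal intervals. On each of $2N$ intervals, $P_{2N}Y-P_NY$ is a polynomial that agrees with $Y-P_NY$ at the nodes. Hence $\||P_{2N}Y-P_NY|_\infty\|_q\le CN^{1/q-s}B$. Summing over $N,2N,\dots$ gives the same bound for $Y-P_NY$. Also $\||P_NY|_\infty\|_q\le CN^{1/q}A$, and the choice $N=\lceil(B/A)^{1/s}\rceil$ proves the first claim. The second follows because $P_NY$ has Lipschitz constant at most $CN|Y|_\infty$.
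\end{proof}

If continuity is not assumed, the same series defines a continuous version of $Y$.

\begin{lemma}\label{ui}
Let $f\in L^q$ be a function of countably many independent variables, and let $f_k$ be obtained by resampling the $k$-th of them. Put $\sigma^2=\sum_k\|f-f_k\|_q^2$ and $\kappa^q=\sum_k\|f-f_k\|_q^q$. Then $\|f-\E f\|_q\le C\sigma$. If $\Lambda\ge1$ and $\p(E)\le e^{-\Lambda}$, then
$$\|(f-\E f)\I_E\|_q\le C(\sigma\Lambda^{-1/2}+\kappa).$$
\end{lemma}

\begin{proof}
By martingale convergence we may assume that $f$ depends on finitely many variables. The first bound is Burkholder's inequality. For the second we use the tensorization inequality of Lata{\l}a and Oleszkiewicz (2000), see also Boucheron et al.\ (2005): for $W\ge0$ and $1<t\le2$,
$$\E W^t-(\E W)^t\le\sum_k\E\big[\E_kW^t-(\E_kW)^t\big],$$
where $\E_k$ integrates out the $k$-th variable. By convexity the $k$-th term is at most $\E[(W-W_k)(W^{t-1}-W_k^{t-1})]$.

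Take $t=1+1/\Lambda$ and $W=V^{q/t}$, where $V=(|f-\E f|-y)_+$ and $y=e^{\Lambda/(2q)}\|f-\E f\|_q$. Since $\p(V>0)\le e^{-\Lambda/2}$, H\"older's inequality gives $(\E W)^t\le e^{-1/2}\E V^q$. By symmetry it suffices to bound $(W-W_k)(W^{t-1}-W_k^{t-1})$ when $V_k\le V$. If $V_k\ge V/2$, it is at most $C\Lambda^{-1}V^{q-2}(f-f_k)^2$. Otherwise it is at most $V^q\le2^q|f-f_k|^q$. Therefore
$$\|V\|_q^q\le C\Lambda^{-1}\|V\|_q^{q-2}\sigma^2+C\kappa^q ,$$
and so $\|V\|_q\le C(\sigma\Lambda^{-1/2}+\kappa)$. Finally $\|(f-\E f)\I_E\|_q\le\|V\|_q+ye^{-\Lambda/q}$, and the last term is at most $C\sigma e^{-\Lambda/(2q)}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p2}]
Apply Lemma \ref{ui} to $X_i(u)$ conditionally on $\GG_{i,L}$, and integrate by Minkowski's inequality in $L^{q/2}$. By (A2) this gives $\|R_i^L(u)\|_q\le CL^{1/2-\beta}$ and
$$\|R_i^L(u)\I_E\|_q\le C(L^{1/2-\beta}\Lambda^{-1/2}+L^{1/q-\beta}).$$
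Since $[R_i^L\I_E]_s\le[R_i^L]_s\le2K$ and $(\beta-1/2)\bq=q/2+b$, Proposition \ref{p1} gives the remaining bounds. For $D_i^L$, use $D_i^L=R_i^L-R_i^{2L}$.
\end{proof}

\section{Proofs of the results in Section \ref{sec3}}

\subsection{Preliminaries}

A quantity is called \emph{negligible} if it is at most $n^{-c}$ with probability tending to one. The letters $L,L'$ denote powers of two, except in Section \ref{lower}. The first lemma is the prism argument of Nazarov (2003); the role of the expected maximum in anti-concentration goes back to Chernozhukov et al.\ (2015).

\begin{lemma}\label{haz}
Let $M$ be the largest absolute coordinate of a centered Gaussian vector whose variances are at least $\sigma^2>0$. Its density satisfies
$$f(x)\le\sigma^{-1}(1+x/\sigma)\,\p(M>x)\le\sigma^{-1}(1+\E M/\sigma),\qquad x>0.$$
\end{lemma}

\begin{proof}
Write $M=\max_v\langle a_v,\xi\rangle$ with distinct vectors $a_v$ and a standard normal vector $\xi$ of density $\varphi$. Let $F_v$ be the face $\{\langle a_v,\cdot\rangle=x\}$ of the polytope $\{M\le x\}$. By the coarea formula, $f(x)=\sum_v|a_v|^{-1}\int_{F_v}\varphi$. The prisms $F_v+(0,\infty)a_v$ are disjoint and lie outside the polytope. By Mills' inequality their Gaussian measures are at least $(1+x/|a_v|)^{-1}\int_{F_v}\varphi$. Summation and Markov's inequality finish the proof.
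\end{proof}

We also use three standard facts.

\begin{itemize}
\item[(F1)] Let $\xi_1,\dots,\xi_n$ be centered, with $\xi_i$ being $\GG_{i,L}$-measurable, $L\le n$, $|\xi_i|\le x$ and $\|\xi_i\|_2\le y$. Then $\|\sum_i\xi_i\|_k\le C_k(\sqrt{nL}\,y+Lx)$ for all $k\ge2$. This is Rosenthal's inequality on each residue class modulo $L$. A bound $C_kn^{-c}$ for all $k$ implies that a maximum of $n^C$ such sums is at most $n^{-c/2}$ with probability $1-O(1/n)$.
\item[(F2)] Let $\Gamma$ be centered Gaussian, of dimension at most $n^C$, with variances in $[\ell^{-2},C]$. Let $\xi$ be either centered Gaussian or a sum of at most $n$ independent centered vectors with entries bounded by $n^{-c}$. Suppose that the covariances of $\xi$ and $\Gamma$ differ entrywise by at most $n^{-c}$, and that $\p(\max_v|e_v|>n^{-c})\le n^{-c}$. Then $|\p(\xi+e\in A)-\p(\Gamma\in A)|\le n^{-c'}$ for all rectangles $A$ and large $n$, with some $c'>0$. This follows, after standardization, from Proposition 2.1 and Lemma A.1 of Chernozhukov et al.\ (2017) and Proposition 2.1 of Chernozhukov et al.\ (2022).
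\item[(F3)] Let $\Gamma_1,\Gamma_2$ be independent copies of a centered Gaussian vector with variances at most $C$. Then $M(\Gamma_1)$ has sub-Gaussian tails around its mean with a bounded constant, and for $0\le h\le1$,
$$\E\big[M(\sqrt{1-h}\,\Gamma_1+\sqrt h\,\Gamma_2)-M(\Gamma_1)\big]^2\le Ch .$$
The last bound follows from the Hermite expansion, since $1-\varrho^k\le k(1-\varrho)$.
\end{itemize}

Until Section \ref{lower} we assume $b>0$ and $\rho:=r/r_n^*\to0$, and we fix a sequence of processes in $\mathcal C_{n,r}(K)$.

Consider $S_{n,j}=\sum_Ln^{-1/2}\sum_iD_{i,j}^L$, and realize the Gaussian analogues of the terms jointly. As $D_i^L$ is $2L$-dependent, the $L$-th Gaussian term has standard deviation at most $CL^{1-\beta}$ and seminorm $[\cdot]_s\le C\sqrt L$. By Proposition \ref{p1} its expected supremum is at most $CL^{-b/q}$. So $S_n^N$ has a continuous version, and
\begin{equation}\label{gs}
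\max_j\E|S^N_{n,j}|_\infty\le C .
\end{equation}
The components of $S_n$, $S_n^N$ and $\Phi$ have seminorms at most $C\sqrt n$. By Proposition \ref{p1}, restricting $u$ to a grid of $n^C$ points changes their maxima negligibly, which is harmless by Lemma \ref{haz}. From now on $u$ runs through this grid. Put
$$\Sigma=\operatorname{Cov}(S_n),\qquad w=\E M(S_n^N),\qquad\text{so that}\quad c\le w\le C\sqrt\ell .$$
The density of $M(S_n^N)$ is at most $Cw$. It therefore suffices to approximate maxima up to $o_\p(1/w)$.

Let $\theta=\min(a,b)$ and $\tau=n^{-\theta/(q+2)}$, so that $\tau^{-q}n^{-\theta}=\tau^2$. Let $\mu\asymp n^{\varepsilon_0}$ be a power of two, where $\varepsilon_0>0$ is sufficiently small in terms of $q,\theta$ and $\phi$. Let $Z_{i,j}$ be the centered version of $X^\mu_{i,j}\I\{|X_{i,j}^\mu|_\infty\le\tau\sqrt n\}$, and put
$$G(I)=n^{-1/2}\sum_{i\in I}Z_i,\qquad G=G(\{1,\dots,n\}).$$
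In each coordinate,
$$\|S_n-G\|_2\le C\mu^{1-\beta}+C\sqrt\mu\,(\tau\sqrt n)^{1-q/2}\le n^{-c}.$$
Since $Z_i$ is $\mu$-dependent, its long-run covariance is thus $\Sigma+O(n^{-c})$ entrywise. For intervals $I,I'$ it follows that $\operatorname{Cov}(G(I),G(I'))=|I\cap I'|\Sigma/n+O(n^{-c})$.

Split $\{1,\dots,n\}$ into blocks of length $\mu^3$ separated by gaps of length $\mu$. The block sums are independent and bounded by $2\mu^3\tau$. The gaps contribute at most $C_k(\mu^{-1/2}+\mu\tau)$ in $L^k$, by Rosenthal's inequality. So (F2) yields the following, where $\Gamma_1,\Gamma_2$ are independent copies of $S_n^N$. For every interval $I$ with $c/\ell\le h=|I|/n\le1/2$,
\begin{equation}\label{clt}
\big(G,\ G-G(I),\ G(I)\big)\approx\big(\sqrt{1-h}\,\Gamma_1+\sqrt h\,\Gamma_2,\ \sqrt{1-h}\,\Gamma_1,\ \sqrt h\,\Gamma_2\big),
\end{equation}
in the sense that the probabilities of rectangles differ by at most $n^{-c}$.

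The next lemma says that the panels near the maximum cannot be predicted when part of the sample is missing. It is in the spirit of the chaos phenomenon of Chatterjee (2014).

\begin{lemma}\label{pred}
There is $c_0>0$ with the following property. Let $w^{-2}\le h\le1/2$, and let $I\subset\{1,\dots,n\}$ be an interval with at least $hn$ elements. If $\HH$ is a random set of panels independent of $(\eta_i)_{i\in I}$, then
$$\p\Big[|\HH|\le e^{c_0hw^2},\ \max_{j\in\HH}|G_j|_\infty>M(G)-hw/10\Big]\le\frac C{hw^2}.$$
Here $\HH$ is a function of the innovations outside $I$.
\end{lemma}

\begin{proof}
Choose an interval $I'\subset I$ of length $h'n$, $0.9h\le h'\le h$, that avoids the first $\mu$ elements of $I$. Then $G(I')$ is independent of $\HH$. By (F3), the variable
$$M(\sqrt{1-h'}\,\Gamma_1+\sqrt{h'}\,\Gamma_2)-\sqrt{1-h'}\,M(\Gamma_1)$$
has variance at most $Ch$, and its mean is $(1-\sqrt{1-h'})w\ge0.45hw$. It is therefore below $hw/4$ with probability at most $C/(hw^2)$.

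To transfer this bound, split the range $[0,\ell]$ of $M(G-G(I'))$ into $O(\ell^2)$ intervals of length $hw/20$ and apply \eqref{clt} to each. Values above $\ell$ have probability $O(n^{-c})$. We obtain
$$\p\big[M(G)-M(G-G(I'))<hw/5\big]\le C/(hw^2).$$
Next, condition on $\HH$ and use \eqref{clt}, \eqref{gs} and (F3). If $c_0$ is small,
$$\p\Big[\max_{j\in\HH}|G_j(I')|_\infty>hw/10\ \Big|\ \HH\Big]\le C|\HH|e^{-2c_0hw^2}+n^{-c}.$$
The two bounds and the triangle inequality prove the lemma.
\end{proof}

\subsection{Separating the large deviations}

Let $\bL$ be the power of two in $(n/8,n/4]$ and put $w_*=\ell^{1/(4\beta)}$. Define $\kappa_n=1/r_n^*$ if $b\ge a$, and $\kappa_n=n^{-b}\ell^{-\bq/2}$ if $b<a$. In the latter case
\begin{equation}\label{id}
r_n^*=n^bw_*^{q+\bq},\qquad r_n^*\kappa_n=w_*^{-2b}.
\end{equation}
In all cases $r\kappa_n\le\rho$.

\begin{lemma}\label{dec}
Assume (A1) and (A2). There are $\FF_i$-measurable variables $W_{i,j}\ge0$ and events $\Omega$ with $\p(\Omega)\to1$ that have the following properties, where $T_j(I)=n^{-1/2}\sum_{i\in I}W_{i,j}$ and $T_j=T_j(\{1,\dots,n\})$.
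\begin{itemize}
\item[(a)] For deterministic weights $|c_i|\le\ell/\sqrt n$, with probability $1-O(1/n)$,
$$\Big|\sum_ic_i(X_{i,j}-Z_{i,j})\Big|_\infty\le n^{-c}+\sum_i|c_i|W_{i,j}\quad\text{for all }j.$$
\item[(b)] $\E[T_j^q\I_\Omega]\le C\kappa_n$.
\item[(c)] If $b<a$ and $|I|\ge n/\ell^2$, then $\E[T_j(I)^q\I_\Omega]\le C\kappa_n(|I|/n)^{q/2-b}$.
\item[(d)] If $X_i$ is $\GG_{i,\bL}$-measurable, so is $W_{i,j}$.
\end{itemize}
\end{lemma}

\begin{proof}
We suppress $j$. The dyadic decomposition by lags is standard, see Zhang and Wu (2017). Here we stop it at a random lag.

\emph{Step 1: the stopping rule.} Put $y_L=\tau\sqrt n/L$ and $V_{i,L}=\E[|R_i^L|_\infty^q\mid\GG_{i,L}]^{1/q}$. Let $\lambda_i$ be the first $L<\bL$ with $V_{i,2L}+|D_i^L|_\infty>y_L$, and let $\lambda_i=\bL$ if there is none. For $L<\bL$, the event $\{\lambda_i=L\}$ belongs to $\GG_{i,2L}$, and Proposition \ref{p2} gives
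\begin{equation}\label{stop}
\p(\lambda_i=L)\le CL^{-q/2-b}y_L^{-q}=C\tau^{-q}\frac Ln\,n^{-a}L^{a-b}\le C\tau^2\frac Ln .
\end{equation}

For $L<\bL$, partition $\{1,\dots,n\}$ into intervals $Q$ of length $L$, the last one possibly shorter. Put
$$\zeta_Q=\min\big\{1,\ \#\{i\in Q:\lambda_i=L\}/(\tau L)\big\},$$
and call $Q$ \emph{dense} if $\zeta_Q=1$. The variable $\zeta_Q$ depends only on the innovations in $Q^+$, the interval $Q$ extended by $2L$ to the left. By \eqref{stop}, $\sum_Q\E\zeta_Q\le C\tau$. The $\zeta_Q$ form three families of independent variables. By Chernoff's bound there is thus a constant $k_0\ge8$ such that
$$\Omega=\Big\{\sum\nolimits_Q\zeta_Q\le k_0\text{ for all }j\text{ and all }L<\bL\Big\}$$
has probability $1-O(1/n)$. On $\Omega$ there are at most $k_0$ dense intervals of each length, and $\nu_L:=\#\{i\le n:\lambda_i=L\}\le k_0L$ for all $L\le\bL$. If $L<\bL$ and no interval of length $L$ is dense, then even $\nu_L\le k_0\tau L$.

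Define
$$W_i=\sum_{L\le\bL}W_{i,L},\qquad W_{i,L}=|R_i^L|_\infty\,\I\{\lambda_i=L,\ |R_i^L|_\infty>y_L/\sqrt\tau\}.$$
Property (d) is clear. If $\lambda_i=L$, then $V_{i,L}\le2y_L$; for $L=1$ this holds because $V_{i,1}$ is a bounded constant. The event $\{V_{i,L}\le2y_L,\ |R_i^L|_\infty>y_L/\sqrt\tau\}$ has conditional probability at most $(2\sqrt\tau)^q\le\tau$ given $\GG_{i,L}$. Proposition \ref{p2} therefore yields
$$\E W_{i,L}^q\le CL^{-q/2-b}\gamma_L,\qquad\text{where}\quad\gamma_L=g_L^{\bq},\quad g_L=\ell^{-1/2}+L^{1/q-1/2}.$$
If $A\subset I$ is a random set with $|A|\le k$ on $\Omega$, H\"older's inequality gives
\begin{equation}\label{hol}
\E\Big[\Big(n^{-1/2}\sum_{i\in A}W_{i,L}\Big)^q\I_\Omega\Big]\le Cn^{-q/2}k^{q-1}|I|L^{-q/2-b}\gamma_L .
\end{equation}

\emph{Step 2: proof of (a).} Put $Y_i=X_i^{\lambda_i}=\sum_{L<\bL}D_i^L\I\{\lambda_i>L\}$. Then
$$X_i-Z_i=R_i^{\lambda_i}+\E Y_i+(Y_i-\E Y_i-Z_i).$$
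For the first term, $|R_i^{\lambda_i}|_\infty\le W_i+y_{\lambda_i}/\sqrt\tau$, and on $\Omega$ we have $\sum_i|c_i|y_{\lambda_i}/\sqrt\tau\le C\ell^2\sqrt\tau$. For the second, H\"older's inequality and \eqref{stop} give
$$|\E Y_i(u)|=|\E R_i^{\lambda_i}(u)|\le C\sum_{L<\bL}L^{1/2-\beta}(\tau^2L/n)^{1/2}+Cn^{1/2-\beta}\le n^{-1/2-c}.$$
The third term is the centered version of
$$\Big[X_i^{\min(\lambda_i,\mu)}-X_i^\mu\I\{|X_i^\mu|_\infty\le\tau\sqrt n\}\Big]+\sum_{\mu\le L<\bL}D_i^L\I\{\lambda_i>L\}.$$
The bracket is $\GG_{i,\mu}$-measurable, is bounded by $3\tau\sqrt n$ and has bounded $L^q$ norm. It vanishes outside an event of probability $C\mu/n$. The $L$-th summand is $\GG_{i,2L}$-measurable, is bounded by $y_L$ and has $L^2$ norm at most $CL^{1/2-\beta}$. By (F1), the weighted sum of the third terms has $L^k$ norm at most
$$C_k\ell\big(\sqrt\mu\,(\mu/n)^{1/2-1/q}+\mu\tau+\mu^{1-\beta}+\ell\tau\big)\le C_kn^{-c}.$$
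This proves (a).

\emph{Step 3: proof of (c), and of (b) for $b\ne a$.} Apply \eqref{hol} to $A=\{i\in I:\lambda_i=L\}$ with $k=\min(k_0L,|I|)$, and sum over $L$ by Minkowski's inequality. For $|I|=n$ the right side of \eqref{hol} is at most $Cn^{-a}L^{a-b}\gamma_L$, which settles $b>a$. For $b<a$, apart from the factor $\gamma_L$, the bounds increase geometrically up to $L\asymp|I|$ and decrease geometrically afterwards. Since $\gamma_L\le C$ always and $\gamma_L\le C\ell^{-\bq/2}$ for $L\ge\sqrt n$, the result is $Cn^{-q/2}|I|^{q/2-b}\ell^{-\bq/2}$. This gives (c) and (b).

\emph{Step 4: proof of (b) for $b=a$.} Now all scales contribute, and we must show that they rarely do so simultaneously. Let $T^L=n^{-1/2}\sum_{i\le n}W_{i,L}$. Let $L_*$ be the smallest length of a dense interval, with $L_*=\bL$ if there is none. By \eqref{hol} with $k=k_0\tau L$,
$$\E\big[(T^L)^q\I\{L<L_*\}\I_\Omega\big]\le Cn^{-a}\tau .$$
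We claim that for $L'\le L$,
\begin{equation}\label{sep}
\E\big[(T^L)^q\I\{L_*=L'\}\I_\Omega\big]\le Cn^{-a}\big(\gamma_{L'}(L'/L)^c+\tau^c\big).
\end{equation}
Granting this, we sum over $L$ by Minkowski's inequality, and then over the disjoint events $\{L_*=L'\}$. This gives
$$\E[T^q\I_\Omega]\le Cn^{-a}\Big(\sum\nolimits_{L'}\gamma_{L'}+1\Big)\le Cn^{-a}(1+\ell^{1-\bq/2})\le C\kappa_n .$$

For $L'=L$, \eqref{sep} follows from \eqref{hol}. For $L'<L$ put $d=L(L'/L)^{a/(2\beta q-2)}$, so that $d\ge L'$, and let $Q$ range over the intervals of length $L'$. On $\Omega$, at most $Cd$ times $i$ lie within distance $d$ of $Q^+$ for some dense $Q$. By \eqref{hol} they contribute at most $Cn^{-a}(d/L)^{q-1}\gamma_{L'}$.

For each remaining $i$, on $\{L_*=L'\}$ the event $A_i$ occurs that some $Q$ with $\operatorname{dist}(i,Q^+)>d$ is dense. Fix such a $Q$, and apply Lemma \ref{ui} to $R_i^L(u)$ conditionally on the innovations outside $Q^+$. Since $\p(Q\text{ dense})\le C\tau$, we may take $\Lambda\asymp\ell$, and we obtain
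$$\E\big[|R_i^L(u)|^q\I\{Q\text{ dense}\}\big]\le Cg_{L'}^qL'^{\,q/2}\operatorname{dist}(i,Q^+)^{-\beta q}+C\,\p(Q\text{ dense})L^{(1/2-\beta)q}.$$
We have $\sum_Q\operatorname{dist}(i,Q^+)^{-\beta q}\le Cd^{1-\beta q}/L'$ and $\sum_Q\p(Q\text{ dense})\le C\tau$. Hence
$$\E\big[|R_i^L(u)|^q\I_{A_i}\big]\le CL^{(1/2-\beta)q}\big(g_{L'}^q(L'/L)^{a/2}+\tau\big).$$
Proposition \ref{p1} turns this into
$$\E\big[|R_i^L|_\infty^q\I_{A_i}\big]\le CL^{-q/2-b}\big(\gamma_{L'}(L'/L)^c+\tau^c\big).$$
H\"older's inequality with $\nu_L\le k_0L$, as in \eqref{hol}, completes the proof of \eqref{sep}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}(i)}

By \eqref{clt} and Lemma \ref{haz}, it suffices to show that $M(S_n)-M(G)=o_\p(1/w)$. Lemma \ref{dec}(a) and (b) give
\begin{equation}\label{small}
M(S_n-G)=o_\p(1).
\end{equation}
Passing to subsequences, we may therefore assume that $w\to\infty$. Fix $\varepsilon>0$. Call panel $j$ \emph{harmless} if
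$$|S_{n,j}-G_j|_\infty\le2\varepsilon/w\qquad\text{or}\qquad\max(|S_{n,j}|_\infty,|G_j|_\infty)<M(G).$$
If all panels are harmless, then $|M(S_n)-M(G)|\le2\varepsilon/w$. We show that this happens with probability tending to one.

\begin{lemma}\label{slab}
Let $w\to\infty$, let $U_{i,j}\ge0$ be $\FF_i$-measurable, and put $U_j(h)=n^{-1/2}\sum_{(1-h)n<i\le n}U_{i,j}$. Suppose that
\begin{equation}\label{hyp}
\sum_j\max_h\Big(\frac{U_j(h)}{hw}\Big)^q=o_\p(1),
\end{equation}
where $h$ runs through the powers of two in $[w^{-2},1]$. Then, with probability tending to one, every $j$ with $|S_{n,j}-G_j|_\infty\le U_j(1)+\varepsilon/w$ is harmless.
\end{lemma}

\begin{proof}
Fix a large $A$, and let $h_0$ be the power of two in $[A/w^2,2A/w^2)$. For $h_0\le h\le1/2$ put
$$\HH_h=\{j:U_j(2h)-U_j(h)>1/(hw^3)\}.$$
This set is determined by the innovations up to time $(1-h)n$. If the sum in \eqref{hyp} is at most one, then $|\HH_h|\le(2h^2w^4)^q\le e^{c_0hw^2}$. By Lemma \ref{pred}, with probability at least $1-C/A-o(1)$,
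$$|G_j|_\infty\le M(G)-hw/10\qquad\text{for all }h\text{ and all }j\in\HH_h.$$
If $j$ lies in no $\HH_h$, then
$$U_j(1)\le U_j(h_0)+2/(h_0w^3)\le\big(o_\p(1)A+2/A\big)/w\le\varepsilon/w .$$
Otherwise take the largest $h$ with $j\in\HH_h$. Then
$$U_j(1)+\varepsilon/w\le U_j(2h)+1/(hw^3)+\varepsilon/w\le\big(o_\p(1)+A^{-2}+\varepsilon/A\big)hw<hw/10 .$$
The terms $o_\p(1)$ are uniform in $j$ and $h$. In both cases $j$ is harmless. Now let $A\to\infty$.
\end{proof}

Passing to a further subsequence, we are in one of two cases.

\emph{Case 1: $b<a$ and $w\le w_*$.} Take $U_{i,j}=W_{i,j}$. By Lemma \ref{dec}(c) and \eqref{id}, the expectation on $\Omega$ of the sum in \eqref{hyp} is at most
$$Cr\kappa_n\sum_hh^{q/2-b}(hw)^{-q}\le Cr\kappa_nw^{2b}\le C\rho .$$
Lemmas \ref{dec}(a) and \ref{slab} finish this case.

\emph{Case 2: $b\ge a$ or $w>w_*$.} The process $X_i^{\bL}$ satisfies (A1) and (A2) and leads to the same $Z_i$. Apply Lemma \ref{dec} to it, call the resulting sums $\bar T_j(I)$, and write $\bar R_{i,j}=|R^{\bL}_{i,j}|_\infty$. Let $I_1,I_2$ be the two halves of $\{1,\dots,n\}$. With probability tending to one, for all $j$,
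\begin{equation}\label{split}
|S_{n,j}-G_j|_\infty\le n^{-c}+\bar T_j(I_1)+\bar T_j(I_2)+n^{-1/2}\sum_{i\le n}\bar R_{i,j}.
\end{equation}

A set $\HH_k$ determined by the $\sigma$-fields $\GG_{i,\bL}$, $i\in I_k$, does not involve the innovations in some interval of at least $n/5$ sample times. Suppose that $|\HH_k|\le e^{c_0w^2/5}$ with probability tending to one. Then Lemma \ref{pred} and \eqref{small} show that all its members are harmless, with probability tending to one. We put into $\HH_k$ all $j$ with $\bar T_j(I_k)>w^{-2}$. This is allowed by Lemma \ref{dec}(d), and by Lemma \ref{dec}(b) there are $O_\p(w^{2q})$ of them.

It remains to treat the last term in \eqref{split}. For stationary sequences $(U_{i,j})_i$, the $L^q$ maximal ergodic theorem shows that \eqref{hyp} follows from
\begin{equation}\label{erg}
\sum_j\E U_{0,j}^q=o\big((w/\sqrt n)^q\big).
\end{equation}
If $b\ge a$, take $U_{i,j}=\bar R_{i,j}$. By Proposition \ref{p2} the left side of \eqref{erg} is at most $Crn^{-q/2-b}\le C\rho n^{-q/2}$, and Lemma \ref{slab} applies.

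Now let $b<a$ and $w>w_*$. Put $\Lambda=c_0w^2/(20q)$, and note that $e^\Lambda$ exceeds every fixed power of $\ell$. Define
$$V_{i,j}=\sqrt n\,\E[\bar R_{i,j}^q\mid\GG_{i,\bL}]^{1/q},\qquad U_{i,j}=\bar R_{i,j}\,\I\{V_{i,j}\le e^{-\Lambda},\ \sqrt n\,\bar R_{i,j}>w^{-2}\}.$$
The event in the indicator has conditional probability at most $(w^2e^{-\Lambda})^q\le e^{-\Lambda}$. By Proposition \ref{p2} and \eqref{id},
$$\sum_j\E U_{0,j}^q\le Crn^{-q/2-b}w^{-\bq}\le C\rho(w/\sqrt n)^q ,$$
which is \eqref{erg}.

We have $\sum_j\E V_{i,j}^q\le Crn^{-b}\le\ell^C$. So we may add to $\HH_k$ all $j$ with $n^{-1}\sum_{i\in I_k}V_{i,j}^q>e^{-2q\Lambda}$, since their expected number is at most $\ell^Ce^{c_0w^2/10}$. For $j\notin\HH_1\cup\HH_2$, at most $2ne^{-q\Lambda}$ times $i$ have $V_{i,j}>e^{-\Lambda}$. By H\"older's inequality, uniformly in these $j$,
$$n^{-1/2}\sum_{i\le n}(\bar R_{i,j}-U_{i,j})\le w^{-2}+Ce^{-(q-1)\Lambda}\Big(\frac1n\sum_{i,j'}(\sqrt n\,\bar R_{i,j'})^q\Big)^{1/q}=o_\p(1/w),$$
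because the last factor is $O_\p(\ell^C)$. Now \eqref{split} and Lemma \ref{slab} complete the proof. \qed

\subsection{Proof of Theorem \ref{t2}}

The centering term in $\Phi$ is $\sqrt{m/n}\,S_n$ times a standard normal variable, and it is negligible by Theorem \ref{t1}(i). The rest of $\Phi$ is $\sum_kc_kX_k$, where the $c_k$ are centered Gaussian, independent of the data, with variances at most $2/n$. Put $\Phi^Z=\sum_kc_kZ_k$.

Given the data and the $Z_k$, the vector $\Phi^Z$ is Gaussian with covariance
$$\frac1{n'}\sum_iB_iB_i^\top,\qquad B_i=m^{-1/2}\sum_{k=i}^{i+m-1}Z_k .$$
The expectation of this matrix is $\Sigma+O(n^{-c}+\mu^2/m)$. To bound its fluctuation, fix an entry and let $\xi_i$ be that entry of $(m/n)B_iB_i^\top$. By (F1),
$$\|\xi_i\|_k\le C_k(\mu m/n+\mu^2\tau^2)\le C_kt^2\qquad\text{for all }k,$$
where $t=n^{-c}$. Within a residue class modulo $2m$ the $\xi_i$ are independent and $\sum\E|\xi_i|\le C$. Splitting at $|\xi_i|=t$ gives $\sum\E|\xi_i|^k\le C_kt^{k-1}$. By Rosenthal's inequality each centered class sum has $L^k$ norm at most $C_k\sqrt t$, and hence so has the centered entry. Thus the conditional covariance differs negligibly from $\Sigma$. By (F2), the conditional law of $\Phi^Z$ is close to that of $S_n^N$ on rectangles.

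It remains to show that $M(\Phi)-M(\Phi^Z)=o_\p(1/w)$ under the joint law. Since $\max_k|c_k|\le\ell/\sqrt n$ with probability tending to one, Lemma \ref{dec}(a) gives
$$|\Phi_j-\Phi_j^Z|_\infty\le n^{-c}+T_j^*,\qquad T_j^*=\sum_k|c_k|W_{k,j}.$$
Let $\E^*$ denote expectation over the multipliers. By Minkowski's inequality, $\E^*(T_j^*)^k\le C_kT_j^k$. As $\sum_jT_j^q=o_\p(1)$, we get $\max_jT_j^*=o_\p(1)$. This suffices if $w$ is bounded.

Let $w\to\infty$ and $\HH=\{j:T_j>w^{-3}\}$. Then $\sum_{j\notin\HH}T_j^{2q}=o_\p(w^{-3q})$, so that $\max_{j\notin\HH}T_j^*=o_\p(1/w)$. Also $|\HH|\le w^{3q}$ with probability tending to one, and $\HH$ does not depend on the multipliers. By \eqref{gs} and (F3), $\max_{j\in\HH}|\Phi_j^Z|_\infty=O_\p(\sqrt{\log w})$, whereas $M(\Phi^Z)=w+O_\p(1)$. So the panels in $\HH$ affect neither maximum.

Lemma \ref{haz} gives the assertion conditionally on the innovations. The conditional law of $\Phi$ depends on these only through the data. \qed

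\subsection{Proof of Theorem \ref{t1}(ii) and (iii)}\label{lower}

Panels can be duplicated, so for (ii) it suffices to treat $r=\lceil\rho r_n^*\rceil$ with a fixed $\rho\in(0,1]$. Lower bounds on probabilities may depend on $\rho$, but the constants in (A1)--(A3) will not.

In each example $X_{i,j}=\epsilon_{i,g(j)}+\Xi_{i,j}$, where $g(j)$ is the group of panel $j$ and the $\epsilon_{i,g}$ are i.i.d.\ standard normal. Put $\bar\epsilon_g=n^{-1/2}\sum_{i\le n}\epsilon_{i,g}$. The process $n^{-1/2}\sum_i\Xi_{i,j}$ will be a combination of at most $n^C$ bounded functions, at most $C\ell$ of them nonzero at any point, whose coefficients have variances at most $n^{-c}$. Then (A3) holds with $K=2$, and
\begin{equation}\label{gl}
M(S_n^N)-\max\nolimits_g|\bar\epsilon_g|\quad\text{is negligible}.
\end{equation}

\paragraph{Example 1: $r_n^*=n^a$.}
Rare perturbations of a common component are also used by Su and Zhao (2026). Take one group, $\Xi_{i,1}=0$, and $\Xi_{i,j}=\sqrt n\,\xi_{i,j}$ for $j\ge2$. The $\xi_{i,j}$ are independent, equal to $\pm1$ with probability $n^{-q/2}/2$ each, and zero otherwise. Conditions (A1) and (A2) are clear. With probability at least $c$, independently of $\bar\epsilon_1$, some panel contains exactly one nonzero $\xi_{i,j}$, and then $M(S_n)\ge1/2$. Since always $M(S_n)\ge|\bar\epsilon_1|$,
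\begin{equation}\label{fail}
\p[M(S_n)\le1/4]\le(1-c)\,\p[|\bar\epsilon_1|\le1/4].
\end{equation}
By \eqref{gl} the approximation fails.

\paragraph{Bursts.}
The other examples use smoothed indicators. Let $M$ be the maximum of finitely many $|\langle a_k,\epsilon\rangle|$, where $\epsilon$ is standard normal and the $a_k$ are unit vectors with entries bounded by $L^{-1/2}$. For $1\le z\le\sqrt L$ put
$$p=\p(M>z),\qquad V=\min\{1,(1+z(M-z))_+\}.$$
Let $V^*$ be obtained by resampling one coordinate $\epsilon_0$. We claim that
\begin{equation}\label{soft}
\I\{M>z\}\le V\le1,\qquad\p(V>0)\le Cp,\qquad\|V-V^*\|_q\le CzL^{-1/2}p^{1/q}.
\end{equation}
Lemma \ref{haz} gives $\p(M>z-t)\le pe^{2zt}$ for $t\ge0$, which proves the second claim. Let $M^0$ be the value of $M$ when $\epsilon_0$ is set to zero. As $\p(|\epsilon_0|\le1)\ge1/2$, we have $\p(M^0>z-t)\le2e^2pe^{2zt}$. Moreover,
$$|V-V^*|\le zL^{-1/2}|\epsilon_0-\epsilon_0^*|\;\I\big\{M^0>z-1/z-L^{-1/2}(|\epsilon_0|+|\epsilon_0^*|)\big\}.$$
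Conditioning on $(\epsilon_0,\epsilon_0^*)$ proves the third claim.

For $\sqrt n\le L\le n/4$ and $n^{-C}\le p\le n^{-c}$, an \emph{$(L,p)$-burst} is the stationary sequence $V_i$ obtained in this way from
$$M_i=\max_{i-2L<k\le i}\Big|L^{-1/2}\sum_{k-L<t\le k}\epsilon'_t\Big| ,$$
with its own standard normal innovations $\epsilon'_t$. Here $z\asymp\sqrt\ell$, and $V_i$ depends on the last $3L$ innovations. Consider the event that one of the window sums ending at $k\in(t-L,t]$ exceeds $z$ in absolute value. It has probability at least $p/2$, depends only on the innovations in $(t-2L,t]$, and forces $V_i=1$ for all $i\in(t,t+L]$. We then say that the burst \emph{fires} on $(t,t+L]$.

Let $\psi$ be a smooth function supported in $(0,1)$, with $0\le\psi\le1=\max\psi$.

\paragraph{Example 2: $b=a$ and $\bq<2$, or $b<0$ and $r=1$.}
In both cases $s<\infty$. Take one group. For the powers of two $L\in[\sqrt n,n/4]$ put
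$$\sigma_L=L^{1/2-\beta}\ell^{-1/2},\qquad J_L=\lceil\sigma_L^{-1/s}\rceil,\qquad A_L=\sqrt n/L,\qquad p_L=(\sigma_L/A_L)^q .$$
With independent $(L,p_L)$-bursts $V^{j,L,\nu}$, define
$$\Xi_{i,j}(u)=\sum_LA_L\sum_{\nu=0}^{J_L-1}\psi(J_Lu-\nu)\big(V_i^{j,L,\nu}-\E V_i^{j,L,\nu}\big).$$
The $L$-th term has $L^q$ norm at most $C\sigma_L\le CJ_L^{-s}$. Its interpolation error on $I$ is at most $CJ_L^{-s}\min\{1,(J_L|I|)^{\lceil s\rceil+1}\}$. As the $J_L$ grow geometrically, these errors sum to at most $C|I|^s$, and (A1) holds. By \eqref{soft}, the dependence measure of $\Xi$ at lag $k$ is at most
$$C\sum_{3L>k}\sigma_L\sqrt{\ell/L}=C\sum_{3L>k}L^{-\beta},$$
so (A2) holds. In the normalized sum, the variance and the centering constant of each coefficient are at most $C(n/L)p_L\le n^{-c}$.

Each burst has $\lfloor n/(2L)\rfloor$ independent opportunities to fire within the sample. The probabilities of all these independent events add up to at least
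$$cr\sum_L\frac nLJ_Lp_L\ge cr\,n^{-a}\ell^{-\bq/2}\sum_LL^{a-b}\ge c$$
in both cases. If a burst in panel $j$ fires, then $\sup_uS_{n,j}(u)\ge\bar\epsilon_1+1-o(1)$, while $S_{n,j}(0)=\bar\epsilon_1$. So \eqref{fail} holds again.

\paragraph{Example 3: $0<b<a$.}
Here the perturbation waits until it can recognize the group that will attain the maximum. Put $\pi=\p(|\epsilon_{0,1}|>w_*)=n^{-o(1)}$ and
$$L=\lfloor n/w_*^2\rfloor,\quad\sigma=\frac{n^{1/2-\beta}}{w_*},\quad J=\lceil\sigma^{-1/s}\rceil,\quad A=\frac{w_*}{\sqrt n},\quad p=\frac{(\sigma/A)^q}\pi .$$
Divide the panels into $\lceil1/\pi\rceil$ groups of nearly equal size. Let $U_{i,g}$ be the smoothed indicator \eqref{soft} formed from $M=|n^{-1/2}\sum_{i-n<k\le i}\epsilon_{k,g}|$ and $z=w_*$. In one panel of each group let $\Xi_{i,j}=0$. In the others let $\Xi_{i,j}$ be the centered version of
$$A\,U_{i,g(j)}\sum_{\nu=0}^{J-1}\psi(Ju-\nu)V_i^{j,\nu},$$
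with independent $(L,p)$-bursts. For $s=\infty$ take $J=1$ and $\psi\equiv1$.

The $L^q$ norm of $\Xi_{i,j}(u)$ is at most $CA(\pi p)^{1/q}=C\sigma$, which gives (A1). By \eqref{soft}, resampling an innovation of $U$, at a lag below $n$, has an effect of at most $C\sigma w_*/\sqrt n=Cn^{-\beta}$. Resampling an innovation of $V$, at a lag below $3L$, has an effect of at most $C\sigma\sqrt{\ell/L}\le CL^{-\beta}$, because $w_*^{2\beta}=\sqrt\ell$. So (A2) holds. The variances and centering constants in the normalized sum are at most $Cw_*^2(\sigma/A)^q\le n^{-c}$.

Each group contains of order $r\pi J$ bursts, and
$$r\pi Jp\asymp r\sigma^{\bq}A^{-q}=r/r_n^*\ge\rho .$$
So in any given group, with probability at least $c$ and independently of the $\epsilon_{i,g}$, some burst fires on $(n-L,n]$.

Let $2c_1$ be the probability that a standard normal variable exceeds one, and put $x=w_*+c_1/(2w_*)$. By the normal tail asymptotics, with probability at least $c$ the maximum of the $|\bar\epsilon_g|$ lies in $(w_*,x]$ and is attained by a positive $\bar\epsilon_g$. Condition on all $\bar\epsilon_g$ in this event, and let $g$ be the maximizing group.

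For $i=(1-h)n\in(n-L,n]$ we have $h\le w_*^{-2}$. The window sum defining $U_{i,g}$ is then conditionally normal with mean $(1-h)\bar\epsilon_g$ and variance $2h-h^2\ge h$. It exceeds $w_*$ with probability at least $2c_1$. Hence $L^{-1}\sum_{n-L<i\le n}U_{i,g}\ge c_1$ with conditional probability at least $c_1$. If in addition a burst of group $g$ fires on $(n-L,n]$, then
$$M(S_n)\ge w_*+c_1AL/\sqrt n-n^{-c}>x .$$
Since always $M(S_n)\ge\max_g|\bar\epsilon_g|$, we conclude that
$$\p[M(S_n)\le x]\le\p\big[\max\nolimits_g|\bar\epsilon_g|\le x\big]-c .$$
By \eqref{gl} and Lemma \ref{haz} the approximation fails. The three examples cover all cases of \eqref{rstar} as well as part (iii). \qed

\section*{References}
{\small\parindent0pt\parskip3pt

Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 514--560.

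Chang, J., Chen, X. and Wu, M. (2024). Central limit theorems for high dimensional dependent data. \emph{Bernoulli} 30. arXiv:2104.12929.

Chatterjee, S. (2014). \emph{Superconcentration and Related Topics}. Springer.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} 162, 47--70.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50, 2562--2586.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

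Jirak, M., Peer, D. and Wu, W. B. (2026). Gaussian approximation for maxima under physical dependence. arXiv:2612.26982.

Kock, A. B. and Preinerstorfer, D. (2024). A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations. arXiv:2310.12863.

Lata{\l}a, R. and Oleszkiewicz, K. (2000). Between Sobolev and Poincar\'e. \emph{Lecture Notes in Math.} 1745, 147--168.

Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807, 169--187.

Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

Zhang, D. and Wu, W. B. (2017). Gaussian approximation for high dimensional time series. \emph{Ann. Statist.} 45, 1895--1919.

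Zhou, Z. and Dette, H. (2020). Statistical inference for high dimensional panel functional time series. arXiv:2003.05968.

}
\end{document}
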